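# A short proof of the Chen–Sun theorem on quantization of the Mabuchi distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sun proved that the Mabuchi distance between two Kähler potentials on a polarized manifold is the limit of the rescaled distances between the associated $L^2$ norms on $H^0(X,L^k)$. We give a short proof that uses no Monge–Ampère equation, no positivity of direct images and no spectral asymptotics of Toeplitz operators. It consists of one integration by parts, Jensen's inequality, and the leading term of the Bergman kernel, whose proof we include. The key point is that the speed of a Bergman geodesic at every time is controlled by its two endpoints.

## 1. Introduction

Let $X$ be a compact complex manifold of dimension $n$. Let $(L,h)$ be a Hermitian holomorphic line bundle on $X$ whose curvature form $\omega\in 2\pi c_1(L)$ is positive. Put

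$$
\mathcal H=\{\phi\in C^\infty(X,\mathbb R):\ \omega_\phi=\omega+i\partial\bar\partial\phi>0\},
\qquad d\mu_\phi=\frac{\omega_\phi^n}{(2\pi)^n n!}.
$$

The total mass $V$ of $\mu_\phi$ does not depend on $\phi$. The length of a piecewise smooth path $(\phi_t)_{0\le t\le 1}$ in $\mathcal H$ is

$$
\ell(\phi_\bullet)=\int_0^1\Big(\int_X\dot\phi_t^{\,2}\,d\mu_{\phi_t}\Big)^{1/2}dt .
$$

The Mabuchi distance $d(\phi_0,\phi_1)$ is the infimum of the lengths of paths from $\phi_0$ to $\phi_1$.

Let $\mathcal B_k$ be the space of positive definite Hermitian forms on $H^0(X,L^k)$. It carries the Riemannian metric $\|\dot H\|_H^2=\operatorname{tr}\big((H^{-1}\dot H)^2\big)$, with distance $d_{\mathcal B_k}$. For a section $s$ of $L^k$, write $|s|_\phi^2=|s|^2_{h^k}e^{-k\phi}$. Define $\operatorname{Hilb}_k:\mathcal H\to\mathcal B_k$ by

$$
\operatorname{Hilb}_k(\phi)(s,s)=\int_X|s|_\phi^2\,d\mu_\phi ,
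$$

and set

$$
D_k(\phi_0,\phi_1)=k^{-\frac{n+2}{2}}\,d_{\mathcal B_k}\big(\operatorname{Hilb}_k(\phi_0),\operatorname{Hilb}_k(\phi_1)\big).
$$

**Theorem** (Chen–Sun [CS, Theorem 1.1]). *For all $\phi_0,\phi_1\in\mathcal H$,*

$$
\lim_{k\to\infty}D_k(\phi_0,\phi_1)=d(\phi_0,\phi_1).
$$

### Previous proofs

The difficult half is $\liminf D_k\ge d$.

Chen and Sun start from Chen's $\varepsilon$-geodesics [C], which solve a complex Monge–Ampère equation with uniform estimates. They show that $\operatorname{Hilb}_k$ maps these paths to almost geodesics. This requires a long computation with higher terms of the Bergman expansion, differentiated along the path.

The simplest proof known to us is Berndtsson's [B1]. It uses:

1. Chen's theorems that $C^{1,1}$ geodesics exist and that their length equals $d$ [C];
2. the positivity of direct image bundles [B2], with a regularization to allow nonsmooth metrics;
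3. the Rochberg–Semmes comparison principle for metrics on vector bundles;
4. a Szegő-type limit theorem for Toeplitz operators.

His argument also identifies the limiting distribution of the relative eigenvalues in terms of the $C^{1,1}$ geodesic, a further statement that we do not address.

Darvas, Lu and Rubinstein [DLR] extended the theorem to finite-energy potentials and the $L^p$ distances of Darvas [Da], using Berndtsson's comparison and pluripotential theory. Finski [F] extended it to big line bundles by reduction to the ample case.

### What is new

The proofs in [CS] and [B1] construct a geodesic or approximate geodesic of $\mathcal H$ and send it to $\mathcal B_k$. We go in the opposite direction. We send the explicit geodesic of $\mathcal B_k$ to $\mathcal H$ by the Fubini–Study map, and prove directly that **the resulting path has length at most $(1+o(1))D_k$**. Since $d$ is an infimum of lengths, this gives the difficult half. None of items 1–4 is used, nor any higher term of the Bergman expansion.

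The obstacle to this approach is that Bergman kernel asymptotics apply only at the two ends of the path. The general Lipschitz bound for the Fubini–Study map in [CDF] does not suffice: in our normalization its constant is of order $k^{n/2}$. Lemma 2 below removes the obstacle. It bounds the positive part of the velocity by its value at the final time, and the negative part by its value at the initial time.

The individual ingredients are known. Phong and Sturm [PS] used the fact that Bergman geodesics are subgeodesics. The differentiation formula in Lemma 2, and its monotonicity consequence, appear in [B1, §2.2]. The splitting by sign is reminiscent of Darvas's Pythagorean formula [Da]. Jensen's inequality in an eigenbasis is the Berezin–Lieb argument, used similarly by Donaldson [Do]. Our contribution is to combine them into the sharp length bound, and so to prove the theorem without geodesics in $\mathcal H$.

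## 2. Standard facts

**Distance in $\mathcal B_k$.** Given $H_0,H_1\in\mathcal B_k$, the spectral theorem gives an $H_0$-orthonormal basis $(s_j)$ and real numbers $a_j$ such that $(e^{a_j/2}s_j)$ is $H_1$-orthonormal. Then (see [Bh, §6.1])

$$
d_{\mathcal B_k}(H_0,H_1)^2=\sum_j a_j^2. \tag{1}
$$

**Calculus in $\mathcal H$.** The set $\mathcal H$ is convex, and straight segments give

$$
d(\phi,\phi')\le \sqrt V\,\|\phi-\phi'\|_\infty . \tag{2}
$$

If $\omega_\phi=i g_{a\bar b}\,dz^a\wedge d\bar z^b$, write $\Delta v=g^{a\bar b}v_{a\bar b}$ and $|\partial v|^2=g^{a\bar b}v_av_{\bar b}$. Along a path, these refer to the metric at the current time. Differentiating $\omega_{\phi_t}^n$ gives

$$
\tfrac{d}{dt}\,d\mu_{\phi_t}=\Delta\dot\phi_t\;d\mu_{\phi_t}. \tag{3}
$$

**The Bergman density.** Put $\beta_k(\phi)=k^{-n}\sum_j|s_j|_\phi^2$, where $(s_j)$ is any $\operatorname{Hilb}_k(\phi)$-orthonormal basis. We need only the following weak form of the classical theorem of Tian [T] and Bouche [Bo]. It is proved in Section 4.

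**Lemma 1.** *Let $\phi\in\mathcal H$. As $k\to\infty$, uniformly on $X$,*

$$
\text{(a)}\quad \beta_k(\phi)=1+o(1),
\qquad\qquad
\text{(b)}\quad \omega_\phi+\tfrac1k\, i\partial\bar\partial\log\beta_k(\phi)\le(1+o(1))\,\omega_\phi .
$$

*The estimates are also uniform as $\phi$ ranges over a smooth path $[0,1]\to\mathcal H$.*

## 3. Proof of the theorem

Write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$, so that $x^2=x_+^2+x_-^2$. A smooth path $\psi_t$ in $\mathcal H$ is a *subgeodesic* if $\ddot\psi_t\ge|\partial\dot\psi_t|^2$.

**Lemma 2.** *Every subgeodesic $(\psi_t)_{0\le t\le1}$ satisfies*

$$
\ell(\psi_\bullet)^2\le\int_X(\dot\psi_0)_-^2\,d\mu_{\psi_0}+\int_X(\dot\psi_1)_+^2\,d\mu_{\psi_1}.
$$

*Proof.* For $f\in C^1(\mathbb R)$, formula (3) and integration by parts give

$$
\frac d{dt}\int_X f(\dot\psi_t)\,d\mu_{\psi_t}
=\int_X\big(f'(\dot\psi_t)\ddot\psi_t+f(\dot\psi_t)\Delta\dot\psi_t\big)\,d\mu_{\psi_t}
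=\int_X f'(\dot\psi_t)\big(\ddot\psi_t-|\partial\dot\psi_t|^2\big)\,d\mu_{\psi_t}.
$$

Take $f(x)=x_+^2$ and $f(x)=x_-^2$. We find that $\int(\dot\psi_t)_+^2\,d\mu_{\psi_t}$ is nondecreasing in $t$, and that $\int(\dot\psi_t)_-^2\,d\mu_{\psi_t}$ is nonincreasing. Their sum is the squared speed, which is therefore bounded at every time by the stated right-hand side. ∎

Fix $\phi_0,\phi_1\in\mathcal H$ and write $D_k=D_k(\phi_0,\phi_1)$.

### The lower bound

Take $k$ so large that $L^k$ is very ample. Choose a basis $(s_j)$ of $H^0(X,L^k)$ and real numbers $\lambda_j$ such that, for $t=0$ and $t=1$, the sections $e^{kt\lambda_j/2}s_j$ are $\operatorname{Hilb}_k(\phi_t)$-orthonormal. By (1),

$$
D_k^2=k^{-n}\sum_j\lambda_j^2 .
$$

For $0\le t\le1$, define the Bergman geodesic $\psi_t$ and weight functions $w_j(t)$ on $X$ by

$$
\psi_t=\frac1k\log\Big(k^{-n}\sum_j e^{kt\lambda_j}|s_j|^2_{h^k}\Big),
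\qquad
w_j(t)=\frac{e^{kt\lambda_j}|s_j|^2_{h^k}}{\sum_l e^{kt\lambda_l}|s_l|^2_{h^k}} .
$$

**Step 1: $\psi_t$ is a subgeodesic.** The form $k\omega_{\psi_t}$ is the pullback of a Fubini–Study form by an embedding, so $\psi_t\in\mathcal H$. In a local holomorphic frame $\xi$ of $L$, write $|\xi|_h^2=e^{-u}$ and $s_j=f_j\xi^k$. With $t=\zeta+\bar\zeta$, the function

$$
u(z)+\psi_t(z)=\frac1k\log\Big(k^{-n}\sum_j\big|e^{k\lambda_j\zeta}f_j(z)\big|^2\Big)
$$

is plurisubharmonic in $(z,\zeta)$. Hence its complex Hessian

$$
\begin{pmatrix} g_{a\bar b}&\dot\psi_a\\ \dot\psi_{\bar b}&\ddot\psi\end{pmatrix}
$$

is positive semidefinite, where $g$ is the metric $\omega_{\psi_t}$. The Schur complement $\ddot\psi-|\partial\dot\psi|^2$ is therefore nonnegative.

**Step 2: the endpoints.** For $t\in\{0,1\}$, the definitions give

$$
\psi_t=\phi_t+\frac1k\log\beta_k(\phi_t),
\qquad
w_j(t)=\frac{|e^{kt\lambda_j/2}s_j|^2_{\phi_t}}{k^n\,\beta_k(\phi_t)} .
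$$

By Lemma 1, $\|\psi_t-\phi_t\|_\infty\to0$ and $d\mu_{\psi_t}\le(1+o(1))\,d\mu_{\phi_t}$. The numerator of $w_j(t)$ has integral $1$ against $d\mu_{\phi_t}$. So, uniformly in $j$,

$$
\int_X w_j(t)\,d\mu_{\psi_t}\le(1+o(1))\,k^{-n}\qquad(t=0,1). \tag{4}
$$

**Step 3: the length.** We have $\dot\psi_t=\sum_j\lambda_jw_j(t)$, with $w_j\ge0$ and $\sum_jw_j=1$. The functions $x_\pm^2$ are convex, so Jensen's inequality gives

$$
(\dot\psi_t)_\pm^2\le\sum_j(\lambda_j)_\pm^2\,w_j(t). \tag{5}
$$

Lemma 2, (5) and (4) now yield

$$
\ell(\psi_\bullet)^2\le(1+o(1))\,k^{-n}\sum_j\big((\lambda_j)_-^2+(\lambda_j)_+^2\big)=(1+o(1))\,D_k^2 . \tag{6}
$$

By (2) and Step 2, $d(\phi_t,\psi_t)\to0$ for $t=0,1$. Therefore

$$
d(\phi_0,\phi_1)\le\ell(\psi_\bullet)+o(1)\le(1+o(1))\,D_k+o(1). \tag{7}
$$

This proves $\liminf D_k\ge d(\phi_0,\phi_1)$.

### The upper bound

Let $\phi_t$ be any piecewise smooth path from $\phi_0$ to $\phi_1$, and put $H_t=\operatorname{Hilb}_k(\phi_t)$. On each smooth piece, (3) gives

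$$
\dot H_t(s,s)=-k\int_X q_t\,|s|^2_{\phi_t}\,d\mu_{\phi_t},
\qquad q_t=\dot\phi_t-\tfrac1k\Delta\dot\phi_t .
$$

For fixed $t$, choose an $H_t$-orthonormal basis $(s_j)$ that diagonalizes $\dot H_t$. Each $|s_j|^2_{\phi_t}\,d\mu_{\phi_t}$ is a probability measure, so Jensen's inequality gives

$$
k^{-n-2}\|\dot H_t\|_{H_t}^2
=k^{-n}\sum_j\Big(\int_Xq_t\,|s_j|^2_{\phi_t}\,d\mu_{\phi_t}\Big)^2
\le\int_Xq_t^2\,\beta_k(\phi_t)\,d\mu_{\phi_t}.
$$

By Lemma 1(a), the right-hand side tends to $\int_X\dot\phi_t^2\,d\mu_{\phi_t}$ uniformly in $t$. Taking square roots and integrating in $t$ gives $\limsup D_k\le\ell(\phi_\bullet)$. Taking the infimum over paths gives $\limsup D_k\le d(\phi_0,\phi_1)$. The theorem is proved. ∎

## 4. Proof of Lemma 1

This is the standard peak section argument, going back to [T]. We include it to display all the analysis on which the theorem depends. Its only input is the following.

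**Hörmander's estimate** [De, Ch. VIII, §6]. *Let $(X,\Omega)$ be a compact Kähler manifold. Let $F$ be a Hermitian holomorphic line bundle whose curvature form $\theta$ satisfies $\theta+\operatorname{Ric}\Omega\ge\Omega$. Then every smooth $\bar\partial$-closed $F$-valued $(0,1)$-form $\alpha$ equals $\bar\partial\tau$ for a smooth section $\tau$ with $\|\tau\|_{L^2}\le\|\alpha\|_{L^2}$.*

For large $k$, this applies to $\Omega=\omega_\phi$ and $F=(L^k,h^ke^{-k\phi})$. Below, $L^2$ norms are taken with respect to $d\mu_\phi$.

**Local model.** Fix $x\in X$. Choose holomorphic coordinates $z$ centered at $x$ and a holomorphic frame $\xi$ of $L$ such that

$$
|\xi|_h^2\,e^{-\phi}=e^{-u},\qquad u=|z|^2+O(|z|^3).
$$

To obtain these, make an affine change of coordinates in a chart from a fixed finite atlas, and multiply a fixed frame by the exponential of a holomorphic polynomial of degree at most two. By compactness, the size of the chart and all error terms below are uniform in $x$, and in $\phi$ along a smooth path.

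We have $d\mu_\phi=(1+O(|z|))\,\pi^{-n}dm$, where $dm$ is Lebesgue measure. Put $r=k^{-2/5}$, so that $kr^3\to0$ and $kr^2\to\infty$. On $\{|z|<2r\}$,

$$
e^{-ku}\,d\mu_\phi=(1+o(1))\,d\gamma,\qquad d\gamma=\pi^{-n}e^{-k|z|^2}dm .
$$

**Upper estimates.** Let $B=\{|z|<r\}$. The monomials are orthogonal in $L^2(B,\gamma)$. The squared norms of $1$ and $z^a$ are $(1+o(1))k^{-n}$ and $(1+o(1))k^{-n-1}$. By Bessel's inequality, every section $s=f\xi^k$ that is holomorphic on $B$ satisfies

$$
|f(0)|^2+\frac1k\sum_a|\partial_af(0)|^2\le(1+o(1))\,k^n\int_B|s|_\phi^2\,d\mu_\phi . \tag{8}
$$

Let $s_j=f_j\xi^k$ be a $\operatorname{Hilb}_k(\phi)$-orthonormal basis, and put

$$
K=\sum_j|f_j|^2=k^n\beta_k(\phi)\,e^{ku}.
$$

A linear functional $\Lambda$ on $H^0(X,L^k)$ has squared norm $\sum_j|\Lambda(s_j)|^2$. Apply this to $s\mapsto f(0)$ and to $s\mapsto\partial_vf(0)$, where $v\in\mathbb C^n$ is a unit vector. Then (8) gives

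$$
K(0)\le(1+o(1))\,k^n,
\qquad
\sum_j|\partial_vf_j(0)|^2\le(1+o(1))\,k^{n+1}. \tag{9}
$$

**Lower estimate.** Fix a smooth function $0\le\chi\le1$ that equals $1$ on $\{|z|\le1\}$ and is supported in $\{|z|<2\}$. The smooth section $\sigma=\chi(z/r)\,\xi^k$ satisfies

$$
|\sigma(x)|_\phi=1,\qquad
\|\sigma\|^2\le(1+o(1))\,k^{-n},\qquad
\|\bar\partial\sigma\|^2\le Cr^{-2}e^{-kr^2}=o(k^{-n}).
$$

Hörmander's estimate gives $\tau$ with $\bar\partial\tau=\bar\partial\sigma$ and $\|\tau\|^2=o(k^{-n})$. Since $\tau$ is holomorphic on $B$, (8) gives $|\tau(x)|_\phi=o(1)$. The section $s=\sigma-\tau$ is holomorphic on $X$, so

$$
K(0)\ge\frac{|s(x)|_\phi^2}{\|s\|^2}\ge(1-o(1))\,k^n. \tag{10}
$$

As $K(0)=k^n\beta_k(\phi)(x)$, estimates (9) and (10) prove (a).

The left-hand side of (b) equals $\frac1k\, i\partial\bar\partial\log K$. By (9) and (10),

$$
\frac1k\,\partial_v\partial_{\bar v}\log K(0)
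=\frac{\sum_j|\partial_vf_j(0)|^2}{k\,K(0)}-\frac{|\partial_vK(0)|^2}{k\,K(0)^2}
\le1+o(1).
$$

Since $\omega_\phi=i\sum_a dz^a\wedge d\bar z^a$ at $x$, this proves (b). ∎

## 5. Complements

**Uniformity.** Chen and Sun remark that the convergence is uniform on $C^l$-compact sets for large $l$. In fact it is uniform on $\mathcal K\times\mathcal K$ for every $C^2$-compact set $\mathcal K\subset\mathcal H$.

Indeed, the measures $\mu_\phi$ with $\phi\in\mathcal K$ are uniformly comparable. So the numbers $\lambda_j$ attached to a pair $\phi,\phi'\in\mathcal K$ satisfy $|\lambda_j|\le\|\phi-\phi'\|_\infty+C/k$. Also $\dim H^0(X,L^k)=k^n\int\beta_k(0)\,d\mu_0=O(k^n)$. Hence

$$
D_k(\phi,\phi')\le C'\big(\|\phi-\phi'\|_\infty+1/k\big).
$$

Apply the theorem on a finite $\varepsilon$-net of $\mathcal K$ for the sup norm. The last bound, (2) and the triangle inequality give $\limsup_k\sup_{\mathcal K\times\mathcal K}|D_k-d|\le C''\varepsilon$. Now let $\varepsilon\to0$.

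**Bergman geodesics are asymptotically minimizing.** By (7) and the theorem, $\ell(\psi_\bullet)\to d(\phi_0,\phi_1)$.

**The distance separates points.** This theorem of Chen [C] was not used above. In the polarized case it now follows without solving the geodesic equation.

Since $\ddot\psi_t\ge0$, we have $\dot\psi_0\le\psi_1-\psi_0\le\dot\psi_1$. By (5),

$$
(\psi_1-\psi_0)_-^2\le\sum_j(\lambda_j)_-^2\,w_j(0),
\qquad
(\psi_1-\psi_0)_+^2\le\sum_j(\lambda_j)_+^2\,w_j(1).
$$

Integrate these against $d\mu_{\phi_0}$ and $d\mu_{\phi_1}$ respectively. By Step 2, $\int w_j(t)\,d\mu_{\phi_t}=(1+o(1))k^{-n}$ for $t=0,1$. Adding and letting $k\to\infty$ gives

$$
\int_X(\phi_1-\phi_0)_-^2\,d\mu_{\phi_0}+\int_X(\phi_1-\phi_0)_+^2\,d\mu_{\phi_1}\le d(\phi_0,\phi_1)^2 .
$$

Thus $d(\phi_0,\phi_1)>0$ whenever $\phi_0\ne\phi_1$.

**$L^p$ distances.** Let $1\le p<\infty$. Let $d_p$ and $d_{p,\mathcal B_k}$ be the length distances of the norms $(\int|\dot\phi|^p\,d\mu_\phi)^{1/p}$ and $(\operatorname{tr}|H^{-1}\dot H|^p)^{1/p}$. Formula (1) becomes $d_{p,\mathcal B_k}(H_0,H_1)^p=\sum_j|a_j|^p$ [DLR, Theorem 1.1].

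Section 3 then applies with $|x|^p=x_+^p+x_-^p$ in place of $x^2$. For $p=1$, one approximates $x_\pm$ uniformly by monotone $C^1$ functions in Lemma 2. This recovers the $L^p$ version of the theorem for smooth potentials [B1, DLR]:

$$
k^{-1-n/p}\,d_{p,\mathcal B_k}\big(\operatorname{Hilb}_k(\phi_0),\operatorname{Hilb}_k(\phi_1)\big)\longrightarrow d_p(\phi_0,\phi_1).
$$
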